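\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hq}[1]{\tfrac{1}{2}\|#1\|^2}
\newcommand{\tos}{\rightrightarrows}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\title{A short proof of the surjectivity characterization of maximal
  monotone operators of type NI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Marques Alves and Svaiter characterized the maximal monotone operators
  of type NI in a Banach space by range conditions involving the duality
  mapping and its enlargement. We give a short proof of their theorem
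  based on Fenchel duality. A small Lipschitz perturbation of the squared
  norm forces the solution of the dual problem, which a priori lies in
  the bidual, into the space itself. No Br\o ndsted--Rockafellar property
  and no sum theorem for monotone operators is needed.
\end{abstract}

\pagestyle{plain}

\section{Introduction}

Throughout, $X$ is a real Banach space with dual $X^*$ and bidual
$X^{**}$. We regard $X$ as a closed subspace of $X^{**}$, and write
$\norm{\cdot}$ for all norms and $\inner{\cdot}{\cdot}$ for all duality
products. An operator $T:X\tos X^*$ is identified with its graph in
$X\times X^*$, and $R(T)$ is its range. It is \emph{closed} when the graph
is norm closed, \emph{monotone} when
\[
  \inner{x-y}{x^*-y^*}\geq 0\qquad\text{for all }(x,x^*),(y,y^*)\in T,
\]
and \emph{maximal monotone} when, in addition, it has no proper monotone
extension.

For a proper convex function $f:X\to\R\cup\{\infty\}$, the conjugate is
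$f^*(x^*)=\sup_{x}\,[\inner{x}{x^*}-f(x)]$, and $f^{**}=(f^*)^*$ is defined
on $X^{**}$. The \emph{Fenchel--Young inequality} reads
\[
  f(x)+f^*(x^*)\geq\inner{x}{x^*},
\]
with equality exactly when $x^*$ belongs to the subdifferential
$\partial f(x)$. The \emph{duality mapping} is
$J=\partial\big(\hq{\cdot}\big)$. Its enlargement, due to
Gossez~\cite{Gos71}, is
\[
  J_\varepsilon(x)=\big\{x^*\in X^*\;\big|\;
  \hq{x}+\hq{x^*}\leq\inner{x}{x^*}+\varepsilon\big\},
  \qquad \varepsilon\geq0,
\]
so that $J=J_0\subset J_\varepsilon$.

In a reflexive space, maximality of a monotone operator can be read off
from the surjectivity of its perturbations by $J$, a result that goes back
to Rockafellar~\cite{Roc70}. Marques Alves and
Svaiter~\cite[Theorem~3.6]{MAS11} found the counterpart for general Banach
spaces. A closed monotone operator $T$ is maximal monotone of type NI if
and only if all the operators $T(\cdot+z_0)+J_\varepsilon$, with
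$\varepsilon>0$, are onto, and also if and only if all the operators
$T(\cdot+z_0)+J$ have dense range. Our purpose is to give a simpler proof
of this result, which is Theorem~\ref{th:main} below.

The difficult part is to deduce density of $R(T+J)$ from condition NI.
In~\cite{MAS11} this is done by combining a description of type NI through
convex representations~\cite{MAS09}, a Br\o ndsted--Rockafellar theorem
for such representations~\cite{MAS08}, and a sum theorem for operators of
type NI, proved with the Attouch--Brezis theorem. Voisei and
Z\u{a}linescu~\cite{VZ09} also obtained a Br\o ndsted--Rockafellar
estimate and calculus rules for this class. Simons has studied the range
condition with $J_\varepsilon$ under the name \emph{quasidensity}, and has
given streamlined proofs of its equivalence with
NI~\cite{Sim19,Sim24}. These use Fenchel duality to get an approximate
solution, move it onto the graph of $T$ along a Cauchy sequence, and then
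estimate the error. They yield the statement with $J_\varepsilon$. To
reach $J$ one must still make $T$ and $J$ act at the same point, which is
what the sum theorem accomplishes in~\cite{MAS11}.

We work instead with the solution of the \emph{dual} problem. This
solution is exact, and its only defect is that it lies in
$X^*\times X^{**}$. After a suitable small perturbation of $\hq{\cdot}$,
the triangle inequality and the Fenchel--Young inequality show that its
second component is at distance zero from $X$. This gives the statement
with $J$ directly. The Br\o ndsted--Rockafellar theorem, the sum theorem
for operators and the Attouch--Brezis theorem all drop out, and neither a
variational principle nor a compactness argument takes their place.

\section{Basic definitions and classical results}

From convex analysis we need the following form of Fenchel duality.

\begin{theorem}[Rockafellar~\cite{Roc66}]
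  \label{th:fr}
  Let $Z$ be a Banach space, let $g:Z\to\R\cup\{\infty\}$ be proper and
  convex, and let $q:Z\to\R$ be convex and continuous. If $\inf(g+q)$ is
  finite, then
  \[
    \inf_{z\in Z}\,[g(z)+q(z)]+\min_{z^*\in Z^*}\,[g^*(z^*)+q^*(-z^*)]=0 .
  \]
\end{theorem}

We also use two textbook facts about continuous convex functions
$f,g:X\to\R$, namely $\partial(f+g)=\partial f+\partial g$ and $f^{**}=f$
on $X$; see~\cite[Chapter~2]{Zal02}.

The class of operators under study was introduced by Simons~\cite{Sim96}.

\begin{definition}
  A maximal monotone operator $T:X\tos X^*$ is of \emph{type NI}
  when\footnote{In Definition~2.1 of the arXiv version of~\cite{MAS11}
  one factor is misprinted with the opposite sign. The condition given
  here is that of Simons, and is the one used in the proofs
  of~\cite{MAS11}.}
  \[
    \inf_{(y,y^*)\in T}\inner{y^*-x^*}{y-x^{**}}\leq0
    \qquad\text{for all }(x^*,x^{**})\in X^*\times X^{**}.
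  \]
\end{definition}

The \emph{Fitzpatrick function}~\cite{Fit88} of a maximal monotone
operator $T$ is the convex function on $X\times X^*$ given by
\begin{align*}
  \varphi_T(x,x^*)
  &=\sup_{(y,y^*)\in T}\,[\inner{x}{y^*}+\inner{y}{x^*}-\inner{y}{y^*}]\\
  &=\inner{x}{x^*}-\inf_{(y,y^*)\in T}\inner{x-y}{x^*-y^*}.
\end{align*}
Its conjugate $\varphi_T^*$ is defined on
$(X\times X^*)^*=X^*\times X^{**}$. The next properties are well known.

\begin{proposition}
  \label{pr:fitz}
  Let $T:X\tos X^*$ be maximal monotone, and let $x\in X$, $x^*\in X^*$,
  $x^{**}\in X^{**}$.
  \begin{enumerate}
  \item $\varphi_T(x,x^*)\geq\inner{x}{x^*}$, with equality if and only if
    $(x,x^*)\in T$.
  \item $\varphi_T^*(x^*,x)\geq\varphi_T(x,x^*)$.
  \item If $T$ is of type NI, then
    $\varphi_T^*(x^*,x^{**})\geq\inner{x^*}{x^{**}}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The infimum in the formula for $\varphi_T$ is zero on $T$ by
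  monotonicity, and negative off $T$ by maximality. This is item~1.
  Restricting to $T$ the supremum that defines $\varphi_T^*$, we get
  \begin{align*}
    \varphi_T^*(x^*,x^{**})
    &\geq\sup_{(y,y^*)\in T}\,
      [\inner{y}{x^*}+\inner{y^*}{x^{**}}-\inner{y}{y^*}]\\
    &=\inner{x^*}{x^{**}}-\inf_{(y,y^*)\in T}\inner{y^*-x^*}{y-x^{**}}.
  \end{align*}
  The first line gives item~2 and the second gives item~3.
\end{proof}

\section{Surjectivity and operators of type NI}

The first two lemmas settle the elementary implications, and contain no
new idea. The first follows~\cite[Lemma~3.2]{MAS11}. In the second,
maximality is proved as in~\cite[Lemma~3.3]{MAS11}, and condition NI as
in~\cite[Section~3]{Sim19}.

\begin{lemma}
  \label{lm:onto}
  Let $T:X\tos X^*$ be monotone. If $0\in\overline{R(T+J_\varepsilon)}$
  for every $\varepsilon>0$, then $0\in R(T+J_\varepsilon)$ for every
  $\varepsilon>0$.
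\end{lemma}

\begin{proof}
  For $n\geq1$ choose $(x_n,x_n^*)\in T$ and $y_n^*\in J_{1/n}(x_n)$ with
  $\norm{x_n^*+y_n^*}\leq1/n$. Monotonicity gives
  $\inner{x_n-x_1}{y_n^*}\leq\inner{x_n-x_1}{x_n^*+y_n^*-x_1^*}$, whence
  \[
    \hq{x_n}+\hq{y_n^*}-1\leq\inner{x_n}{y_n^*}
    \leq\norm{x_1}\norm{y_n^*}+(\norm{x_n}+\norm{x_1})(1+\norm{x_1^*}).
  \]
  The left side is quadratic and the right side affine in
  $(\norm{x_n},\norm{y_n^*})$, so both sequences are bounded. The function
  $r(x,x^*)=\hq{x}+\hq{x^*}-\inner{x}{x^*}$ is Lipschitz on bounded sets,
  and $0\leq r(x_n,y_n^*)\leq1/n$. Hence $r(x_n,-x_n^*)\to0$. Given
  $\varepsilon>0$, we therefore have $-x_n^*\in J_\varepsilon(x_n)$ for
  large $n$.
\end{proof}

\begin{lemma}
  \label{lm:ni}
  Let $T:X\tos X^*$ be closed and monotone, and suppose that
  $R(T(\cdot+z_0)+J_\varepsilon)=X^*$ for all $\varepsilon>0$ and
  $z_0\in X$. Then $T$ is maximal monotone of type NI.
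\end{lemma}

\begin{proof}
  Suppose that $T\cup\{(z_0,z_0^*)\}$ is monotone, and let
  $\varepsilon>0$. There are $x\in X$ and $v^*\in J_\varepsilon(x)$ with
  $(z_0+x,z_0^*-v^*)\in T$. Monotonicity gives $\inner{x}{v^*}\leq0$, so
  $\hq{x}+\hq{v^*}\leq\varepsilon$. As $T$ is closed, $(z_0,z_0^*)\in T$.
  Thus $T$ is maximal monotone.

  Now let $(x^*,x^{**})\in X^*\times X^{**}$ and $\varepsilon>0$. By the
  definition of $\norm{x^{**}}$, there is $u^*\in X^*$ with
  $\hq{u^*}+\hq{x^{**}}\leq\inner{u^*}{x^{**}}+\varepsilon$. Write
  $x^*+u^*=y^*+v^*$ with $(y,y^*)\in T$ and $v^*\in J_\varepsilon(y)$.
  Then $y^*-x^*=u^*-v^*$, and
  \begin{align*}
    \inner{y^*-x^*}{y-x^{**}}
    &=\inner{y}{u^*}+\inner{v^*}{x^{**}}
      -\inner{y}{v^*}-\inner{u^*}{x^{**}}\\
    &\leq\big[\hq{y}+\hq{v^*}-\inner{y}{v^*}\big]\\
    &\qquad+\big[\hq{u^*}+\hq{x^{**}}-\inner{u^*}{x^{**}}\big]
    \leq2\varepsilon.
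  \end{align*}
  So $T$ is of type NI.
\end{proof}

We turn to the converse. Applying Fenchel duality to $\varphi_T$ is the
method of Simons and Z\u{a}linescu~\cite{SZ04}. The case $k=0$ of the next
lemma is in~\cite[Proposition~2]{VZ09}; see
also~\cite[Theorem~3.1]{MAS08}. Functions other than the squared norm were
used in this way in~\cite{ML08,RML11}.

\begin{lemma}
  \label{lm:dual}
  Let $T:X\tos X^*$ be maximal monotone of type NI, let $k:X\to\R$ be
  convex and Lipschitz, and put $f=\hq{\cdot}+k$. Then
  \begin{align}
    \label{eq:primal}
    \inf_{(x,x^*)\in X\times X^*}
    \big[\varphi_T(x,x^*)+f(x)+f^*(-x^*)\big]&=0,\\
    \label{eq:dual}
    \min_{(w^*,w^{**})\in X^*\times X^{**}}
    \big[\varphi_T^*(w^*,w^{**})+f^*(-w^*)+f^{**}(w^{**})\big]&=0.
  \end{align}
\end{lemma}

\begin{proof}
  Both brackets are nonnegative, by Proposition~\ref{pr:fitz} and the
  Fenchel--Young inequality. If $L$ is a Lipschitz constant of $k$, then
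  $f^*(x^*)\leq\frac12(\norm{x^*}+L)^2-k(0)$, so the convex function $f^*$
  is finite and continuous. Hence Theorem~\ref{th:fr} applies to
  $g=\varphi_T$ and $q(x,x^*)=f(x)+f^*(-x^*)$. Since
  $q^*(-w^*,-w^{**})=f^*(-w^*)+f^{**}(w^{**})$, it says that the minimum
  in~\eqref{eq:dual} is attained and that the two left sides add up to
  zero. So both are zero.
\end{proof}

The new step is to choose $k$ so that the minimum in~\eqref{eq:dual} can
be attained only with $w^{**}\in X$. The device of building a perturbation
as a series centered at successive approximate solutions is taken from
Borwein and Preiss~\cite{BP87}. The way in which $w^{**}$ is located is
akin to the classical argument that a Fr\'echet derivative of a conjugate
function belongs to $X$; see~\cite{AR69}.

\begin{lemma}
  \label{lm:key}
  If $T:X\tos X^*$ is maximal monotone of type NI, then
  $0\in\overline{R(T+J)}$.
\end{lemma}

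\begin{proof}
  Fix $\varepsilon>0$ and put $c_n=3^{-n}\varepsilon$ for $n\geq1$, so
  that $\sum_{i>n}c_i=c_n/2$. Let $f_1=\hq{\cdot}$. Given $f_n$,
  use~\eqref{eq:primal} to choose $(x_n,x_n^*)\in X\times X^*$ with
  \begin{equation}
    \label{eq:choice}
    \varphi_T(x_n,x_n^*)+f_n(x_n)+f_n^*(-x_n^*)\leq c_n^2,
  \end{equation}
  and set $f_{n+1}(x)=f_n(x)+c_n(\norm{x-x_n}-\norm{x_n})$. Define
  \[
    k(x)=\sum_{i\geq1}c_i\,(\norm{x-x_i}-\norm{x_i}),\qquad f=f_1+k.
  \]
  The $i$th term is at most $c_i\norm{x}$ in absolute value, so the series
  converges, and $k$ is convex and $\varepsilon$-Lipschitz.
  By~\eqref{eq:dual} there is $(w^*,w^{**})$ with
  \begin{equation}
    \label{eq:w}
    \varphi_T^*(w^*,w^{**})+f^*(-w^*)+f^{**}(w^{**})=0.
  \end{equation}

  We claim that $\norm{w^{**}-x_n}\leq2c_n$ for every $n$. Take
  $u^*\in X^*$ with $\norm{u^*}\leq c_n/2$. For all $x\in X$, the triangle
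  inequality gives
  \[
    (f-f_n)(x)-(f-f_n)(x_n)
    \geq\Big(c_n-\sum_{i>n}c_i\Big)\norm{x-x_n}
    \geq\inner{x-x_n}{u^*}.
  \]
  We rewrite this as
  \[
    f(x_n)+\big[\inner{x}{u^*-x_n^*}-f(x)\big]
    \leq f_n(x_n)+\big[\inner{x}{-x_n^*}-f_n(x)\big]+\inner{x_n}{u^*}.
  \]
  Taking the supremum over $x$ and using~\eqref{eq:choice}, we obtain
  \begin{equation}
    \label{eq:upper}
    \varphi_T(x_n,x_n^*)+f(x_n)+f^*(u^*-x_n^*)\leq c_n^2+\inner{x_n}{u^*}.
  \end{equation}
  On the other hand, by the Fenchel--Young inequality,
  \begin{align*}
    \varphi_T(x_n,x_n^*)+\varphi_T^*(w^*,w^{**})
      &\geq\inner{x_n}{w^*}+\inner{x_n^*}{w^{**}},\\
    f(x_n)+f^*(-w^*)&\geq-\inner{x_n}{w^*},\\
    f^*(u^*-x_n^*)+f^{**}(w^{**})&\geq\inner{u^*-x_n^*}{w^{**}}.
  \end{align*}
  Adding these three lines and using~\eqref{eq:w}, we see that the left
  side of~\eqref{eq:upper} is at least $\inner{u^*}{w^{**}}$. Thus
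  $\inner{u^*}{w^{**}-x_n}\leq c_n^2$ whenever $\norm{u^*}\leq c_n/2$,
  which is the claim.

  Since $c_n\to0$ and $X$ is closed in $X^{**}$, the point $w=w^{**}$
  belongs to $X$. Then $f^{**}(w)=f(w)$, and~\eqref{eq:w} together with
  item~2 of Proposition~\ref{pr:fitz} gives
  \[
    \big[\varphi_T(w,w^*)-\inner{w}{w^*}\big]
    +\big[f(w)+f^*(-w^*)+\inner{w}{w^*}\big]\leq0.
  \]
  Both brackets are nonnegative, so both vanish. This means that
  \[
    w^*\in T(w),\qquad -w^*\in\partial f(w)=J(w)+\partial k(w).
  \]
  Every subgradient of $k$ has norm at most $\varepsilon$. Hence
  $(T+J)(w)$ contains an element of norm at most $\varepsilon$.
\end{proof}

\begin{theorem}[{Marques Alves and Svaiter \cite[Theorem~3.6]{MAS11}}]
  \label{th:main}
  For a closed monotone operator $T:X\tos X^*$, the following are
  equivalent:
  \begin{enumerate}
  \item $\overline{R(T(\cdot+z_0)+J)}=X^*$ for every $z_0\in X$;
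  \item $\overline{R(T(\cdot+z_0)+J_\varepsilon)}=X^*$ for every
    $\varepsilon>0$ and $z_0\in X$;
  \item $R(T(\cdot+z_0)+J_\varepsilon)=X^*$ for every $\varepsilon>0$ and
    $z_0\in X$;
  \item $T$ is maximal monotone of type NI.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For $(z_0,z_0^*)\in X\times X^*$ put $T_0(x)=T(x+z_0)-z_0^*$. Then
  \[
    R(T_0+J_\varepsilon)=R(T(\cdot+z_0)+J_\varepsilon)-z_0^*
    \qquad\text{for all }\varepsilon\geq0.
  \]
  Monotonicity, maximality and condition NI each pass from $T$ to $T_0$,
  directly from the definitions. Now 1$\Rightarrow$2 holds because
  $J\subset J_\varepsilon$. Lemma~\ref{lm:onto}, applied to each $T_0$,
  gives 2$\Rightarrow$3. Lemma~\ref{lm:ni} is 3$\Rightarrow$4. Finally,
  Lemma~\ref{lm:key}, applied to each $T_0$, gives 4$\Rightarrow$1.
\end{proof}

The version with a parameter \cite[Corollary~3.7]{MAS11} follows by
scaling.

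\begin{corollary}
  For any $\mu>0$, Theorem~\ref{th:main} remains true with $\mu J$ and
  $\mu J_\varepsilon$ in place of $J$ and $J_\varepsilon$.
\end{corollary}

\begin{proof}
  Apply the theorem to the closed monotone operator $\mu^{-1}T$, which is
  maximal monotone of type NI exactly when $T$ is.
\end{proof}

\end{document}
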